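\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1. (#2)}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]

\title{\Large\bf Dynamical scaling for the Oort--Hulst--Safronov\\ coagulation equation with sum kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Oort--Hulst--Safronov coagulation equation with kernel $x^\la+y^\la$. For every $\la\in(0,1)$, we show that the self-similar profile of given mass is unique and attracts, in $L^1(x\,dx)$, every solution with that mass. We also construct a family of fat-tailed profiles and determine the domain of attraction of each profile, both for this equation and for its discrete version. The proof rests on the uniqueness of solutions issued from scale-invariant data. This follows from a maximum principle for a ratio of two Wronskians, built from a second anti-derivative of the solution.
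\end{abstract}

\noindent{\bf Keywords} Coagulation, Oort--Hulst--Safronov equation, Safronov--Dubovski\u\i\ equation, self-similar solutions, scaling hypothesis, regular variation.
\\[3mm]
{\bf AMS Class. No.} 35B40, 35C06, 45K05, 82C21

\section{Introduction}

The Oort--Hulst--Safronov equation reads
\begin{equation}\label{ohs}
\left\{\begin{array}{l}
\p_t f+\p_x(vf)=-wf,\qquad x>0,\ t>0,\\[2mm]
\displaystyle v(x,t)=\int_0^x yK(x,y)f(y,t)\,dy,\qquad w(x,t)=\int_x^\infty K(x,y)f(y,t)\,dy .
\end{array}\right.
\end{equation}
It was introduced in \cite{OH,Sa} to describe the growth of interstellar grains and protoplanetary bodies. The unknown $f(x,t)\ge0$ is the density of particles of size $x$. A particle grows at speed $v$ by sweeping up smaller ones, and is captured at rate $w$ by larger ones. The discrete version, known as the Safronov--Dubovski\u\i\ equation \cite{Du,Ba}, is
\begin{equation}\label{sd}
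\frac{df_i}{dt}=v_{i-1}f_{i-1}-v_if_i-w_if_i,\qquad v_i=\sum_{j\le i}jK(i,j)f_j,\qquad w_i=\sum_{j\ge i}K(i,j)f_j,
\end{equation}
for $i\ge1$, with $v_0f_0=0$. We identify $(f_i)$ with the measure $\sum f_i\delta_i$. In the whole paper, the kernel and the initial datum $f^0$, a non-zero non-negative measure, satisfy
\begin{equation}\label{kernel}
K(x,y)=x^\la+y^\la,\quad 0<\la<1,\qquad\qquad \int_0^\infty\min\{x,x^\la\}\,f^0(dx)<\infty .
\end{equation}

The weak form of \eqref{ohs} is
\begin{equation}\label{weak}
\frac d{dt}\int_0^\infty\psi f\,dx=\iint_{y<x}K(x,y)\,[\,y\psi'(x)-\psi(y)\,]\,f(x,t)f(y,t)\,dx\,dy ,
\end{equation}
and we set
$$
\Phi(x,t)=\int_0^\infty\min\{x,y\}f(y,t)\,dy,\qquad M(t)=\int_0^\infty y^\la f(y,t)\,dy .
$$
By a {\em solution} to \eqref{ohs} we mean a measurable function $f\ge0$ such that $M$ is locally bounded on $(0,\infty)$ and \eqref{weak}, integrated between positive times, holds for $\psi=\min\{\cdot,z\}$ and all $z>0$. It has initial datum $f^0$ if $\Phi(x,t)\to\Phi^0(x):=\int\min\{x,y\}f^0(dy)$ as $t\to0$. This includes the usual weak solutions with finite number and mass \cite{LLW}. Solutions to \eqref{sd} are non-negative, have absolutely continuous components, and have $M$ locally bounded on $[0,\infty)$. In both cases the mass $\varrho=\int xf\,dx$ is conserved when it is finite.

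The dynamical scaling hypothesis asserts that a solution with finite mass forgets its initial datum and approaches a self-similar solution determined by $\varrho$. For \eqref{ohs}, convergence to self-similarity was obtained by Lauren\c cot for the constant kernel \cite{L05}, where the profile is explicit; the multiplicative kernel is treated in \cite{L06}. For the kernels \eqref{kernel}, Bagland and Lauren\c cot \cite{BL} constructed a self-similar profile with finite mass, and showed that it is compactly supported and discontinuous at the edge of its support. As far as we know, neither the uniqueness nor the stability of this profile has been established for any $\la\in(0,1)$. For Smoluchowski's equation, to which \eqref{ohs} is related in \cite{Du,LLW}, Menon and Pego \cite{MP} described the domains of attraction for the solvable kernels by regular variation. Ca\~nizo and Throm \cite{CT} proved convergence for small bounded perturbations of the constant kernel.

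We prove the scaling hypothesis for \eqref{ohs} and \eqref{sd} in the whole range $0<\la<1$, in the sharp form of \cite{MP}. The first result identifies the profiles.

\begin{theorem}\label{th:source}
Let $\la<\al\le1$. Equation \eqref{ohs} has exactly one solution such that
\begin{equation}\label{source}
\lim_{t\to0}\Phi(x,t)=x^{1-\al}\qquad\mbox{for all }x>0 .
\end{equation}
It is self-similar: $f(x,t)=\sigma^{-1-\al}\varphi_\al(x/\sigma)$ with $\sigma=t^{1/(\al-\la)}$. For $\al<1$, the profile $\varphi_\al$ is continuous and positive, and $\int_x^\infty\varphi_\al\sim(1-\al)x^{-\al}$ as $x\to\infty$. The profile $\varphi_1$ has compact support and is the only self-similar profile with unit mass.
\end{theorem}

\begin{theorem}\label{th:conv}
Let $f$ be a solution to \eqref{ohs} or \eqref{sd} under assumption \eqref{kernel}, and let $\la<\al\le1$. There is a function $L(t)\to\infty$ such that
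\begin{equation}\label{conv}
\lim_{t\to\infty}\ t\int_{xL(t)}^\infty y^\la f(y,t)\,dy=\int_x^\infty y^\la\varphi_\al(y)\,dy\qquad\mbox{for all }x>0
\end{equation}
if and only if $\Phi^0$ is regularly varying at infinity with index $1-\al$. In that case \eqref{conv} holds for any $L(t)\to\infty$ with $tL^{\la-1}\Phi^0(L)\to1$.

In particular, every solution with finite mass $\varrho$ satisfies \eqref{conv} with $\al=1$ and $L(t)=(\varrho t)^{1/(1-\la)}$. For equation \eqref{ohs} we then have, in addition,
\begin{equation}\label{strong}
\lim_{t\to\infty}\int_0^\infty x\left|f(x,t)-\frac{\varrho}{L(t)^2}\,\varphi_1\Big(\frac x{L(t)}\Big)\right|dx=0 .
\end{equation}
\end{theorem}

No formula for the profiles and no Lyapunov functional are available when $\la>0$. We therefore do not compare a solution with a profile, but with its own variations under the symmetries of the equation. For a self-similar solution, the functions $\Phi$, $x\p_x\Phi$ and $\p_t\Phi$ are linearly dependent at each time. We express this by saying that a ratio $R$ of two Wronskians is constant. It turns out that $R$ solves a transport equation with non-negative jump rates, and that \eqref{source} forces it to be constant.

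Section~\ref{sec:prelim} collects the properties shared by all solutions. The theorems are proved in Sections~\ref{sec:source} and~\ref{sec:conv}, and Section~\ref{sec:rem} contains some complements. Several of our tools have been used before. Anti-derivatives appear for coagulation equations in \cite{L05,FL}. The pairing of an anti-derivative with its time derivative, both governed by an operator with non-negative kernel, is used for linear growth-fragmentation equations in \cite{PR,LP}. Our treatment of characteristics follows Dafermos \cite{Da}, and the decay of the oscillation of $R$ is a form of Doeblin's argument.

\section{Anti-derivatives, characteristics and compactness}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants which depend only on $\la$ and $\al$.

\head{The equation for $\Phi$.} For a solution to \eqref{ohs} we define
$$
F=\int_x^\infty f,\quad G=\int_0^xyf,\quad A=\int_0^xy^\la f,\quad W=\int_x^\infty y^\la f,\quad B=\int_0^xy^{1+\la}f,
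$$
and $b=B/x$, $g=x^{\la-1}G$, $h=x^\la F$. Then $\p_x\Phi=F$, $\Phi=G+xF$, $M=A+W$, and
$$
b\le g\le A,\qquad h\le W,\qquad v=x(b+g),\qquad w=W+h .
$$
Formula \eqref{weak} becomes
\begin{equation}\label{Phi}
\p_t\Phi=-Q,\qquad Q:=W\Phi+BF,\qquad 0\le Q\le\min\{M,2W\}\,\Phi .
\end{equation}
Let
$$
\cA u(x)=\la(1-\la)\int_0^xy^{\la-2}u\,dy,\qquad \cB u(x)=\la(1+\la)\int_0^xy^{\la-1}u\,dy,\qquad Y=\int_x^\infty y^{\la-2}\Phi\,dy .
$$
Fubini's theorem gives $M=\cA\Phi(\infty)$ and
\begin{equation}\label{ABW}
\begin{array}{c}
A=-x^\la F+\la x^{\la-1}\Phi+\cA\Phi,\qquad B=-x^{1+\la}F+(1+\la)x^\la\Phi-\cB\Phi,\\[2mm]
W=x^\la F-\la x^{\la-1}\Phi+\la(1-\la)Y .
\end{array}
\end{equation}
Since $xF\le\Phi$ and $x^{\la-1}\Phi\le(1-\la)Y$, we have $W\le Y$.

The function $\Phi$ is continuous and non-increasing in $t$, and concave and $C^1$ in $x$. Hence $\Phi$ and $F$ are jointly continuous. By \eqref{ABW} so are $A$, $B$ and $W$. Thus $\Phi$ and $M$ are $C^1$, and \eqref{Phi} holds pointwise. As $y^\la$ is a superposition of the functions $\min\{y,z\}$, we find
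$$
M'=-\iint_{y<x}\kappa(y/x)\,(xy)^\la f(x)f(y)\,dx\,dy,\qquad \kappa(r)=(1+r^\la)(1-\la r^{1-\la}) .
$$
We have $0<\kappa<2$ on $[0,1]$, so we can fix $0<\gamma\le(1-\la)/2$ with $2\gamma\le\kappa\le2(1-\gamma)$. Then
\begin{equation}\label{M}
\gamma M^2\le-M'\le(1-\gamma)M^2,\qquad M(t)\le\frac1{\gamma t}.
\end{equation}

\head{Characteristics.} A characteristic is a positive solution of $Z'=v(Z,t)$. Since $v$ is continuous and $v\le2Mx$, one passes through every point and is defined for all $t>0$. We write $D$ for the derivative along characteristics.

Set $\widetilde W=W-x^\la F=\la\int_x^\infty y^{\la-1}F$ and $\widetilde B=x^\la G-B=\la\int_0^xy^{\la-1}G$. Then $Q=H(x,t,F)$, where
$$
H(x,t,p)=2x^\la\Phi\,p-x^{1+\la}p^2+\Phi\widetilde W-\widetilde B\,p
$$
is $C^1$ in $(x,p)$. At $p=F$ we have $\p_pH=v$ and $\p_xH=WF$. With $F_\delta=F(Z+\delta,t)$, it follows that
$$
\frac d{dt}\big[\Phi(Z+\delta,t)-\Phi(Z,t)\big]=-\big[H(Z+\delta,t,F_\delta)-H(Z,t,F_\delta)\big]+Z^{1+\la}(F_\delta-F_0)^2 .
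$$
We integrate in time, divide by $\delta$ and let $\delta\to0$ from either side. The last term has a sign, so we obtain two opposite inequalities. They give the first of the identities
\begin{equation}\label{DF}
DF=-WF,\qquad D\Phi=-W\Phi+hG,\qquad DG=-WG-BF,
\end{equation}
and the other two follow from it and \eqref{Phi}. Note that $BF\le hG\le WG$.

Consequently $(Z,p)=(Z,F(Z,t))$ solves
\begin{equation}\label{char}
Z'=\p_pH(Z,t,p),\qquad p'=-\big(Z^\la p+\widetilde W(Z,t)\big)\,p ,
\end{equation}
a system which is $C^1$ in $(Z,p)$. Hence the characteristic $s\mapsto Z(s;x,t)$ through $(x,t)$ is unique, and is continuous and increasing in $x$.

Call $(x,t)$ {\em regular} if $F(\cdot,t)$ is differentiable at $x$, and take $f=-\p_xF$ at such points. At a regular point, $(Z,p)(s;x,t)$ has a derivative $(\ell(s),-n(s))$ with respect to $x$, with $\ell,n\ge0$. Linearising \eqref{char} gives
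$$
\ell'=\la g\,\ell+2Z^{1+\la}n,\qquad n'=-wn,\qquad \ell(t)=1,\quad n(t)=f(x,t).
$$
If $\ell(s)=0$, then $n(s)>0$ and $\ell'(s)>0$, which contradicts $\ell\ge0$. So $\ell>0$, the whole characteristic is regular, and $f=n/\ell$ on it. This yields
\begin{equation}\label{Df}
Df=-(w+\la g+2x^{1+\la}f)\,f
\end{equation}
and, for $s<t$,
\begin{equation}\label{rep}
1=\ell(s)\,e^{\la\int_s^tg}+f(x,t)\,\Psi(s;x,t),\qquad \Psi(s;x,t):=2\int_s^tZ(\tau)^{1+\la}\,e^{\int_\tau^t(\la g+w)}\,d\tau ,
\end{equation}
the integrals being taken along the characteristic.

By \eqref{M} and \eqref{Df}, $u=tx^{1+\la}f$ satisfies $tDu\le u(1+4/\gamma-2u)$. If $2u>1+4/\gamma$ at some time, then $u$ blows up at an earlier positive time, which is impossible. Therefore
\begin{equation}\label{ole}
x^{1+\la}f(x,t)\le C/t .
\end{equation}
In particular $F$, $v$ and the flow are locally Lipschitz in $x$.

Finally, $f\,dx$ is carried by the flow and absorbed at rate $w$. Hence $DA$ and $DW$ are the integrals of $(\la y^{\la-1}v-y^\la w)f$ over $(0,x)$ and $(x,\infty)$. Pairs of sizes on the same side of $x$ contribute as in the formula for $M'$. Pairs separated by $x$ contribute at most $-AW$ to $DA$, and a non-negative amount to $DW$. Thus
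\begin{equation}\label{DA}
DA\le-\gamma A^2-AW,\qquad DW\ge-(1-\gamma)W^2 .
\end{equation}

\head{The discrete model.} For a solution to \eqref{sd} and $\psi_i=\min\{i,m\}$ we have
$$
\frac d{dt}\sum_i\psi_if_i=\sum_{j\le i}K(i,j)\,[\,j(\psi_{i+1}-\psi_i)-\psi_j\,]\,f_if_j .
$$
Indeed $\sum_iv_if_i/i\le2M^2$, so the time integral of the flux $v_if_i$ tends to zero along a subsequence. By superposition the identity holds for $\psi_i=i^\la$. It gives $M'\le-(1-\la)M^2/2$, hence $M\le1/(\gamma t)$.

Let $N_i=i^{1+\la}f_i$. Since $v_i-v_{i-1}\ge2N_i$, we have $N_1'\le-2N_1^2$ and, for $i\ge2$,
$$
N_i'\le v_{i-1}\Big(\frac{i^2}{(i-1)^2}N_{i-1}-N_i\Big)-2N_i^2,\qquad v_{i-1}\le\frac{2(i-1)}{\gamma t}.
$$
By induction on $i$ and comparison, $2tN_i\le1+6/\gamma$. This is the analogue of \eqref{ole}.

At an integer $x=m$, counting $i=m$ in $F$ and $W$ but not in $G$ and $B$, we obtain
\begin{equation}\label{Phid}
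\p_t\Phi=-Q-E,\qquad 0\le E=m\sum_{i\ge m}i^\la f_i^2\le\min\Big\{W,\frac C{mt}\Big\}\,\Phi .
\end{equation}
Between integers $\Phi$ is affine, and $Y(x/2,t)\le2Y(x,t)$. So both models satisfy, for all $x>0$,
\begin{equation}\label{Y}
0\le-\p_t\Phi\le6Y\Phi,\qquad 0\le-\p_tY\le6Y^2 .
\end{equation}
In particular $\Phi(x,t)/\Phi(x,0)\to1$ as $x\to\infty$, which contains the conservation of mass.

\head{Compactness and existence.} Let $\Phi^{(k)}$ be associated with solutions to \eqref{ohs} or \eqref{sd}, let $t_k>0$ and $L_k\to\infty$, and set
\begin{equation}\label{resc}
\Phi_k(x,t)=t_kL_k^{\la-1}\,\Phi^{(k)}(L_kx,t_kt).
\end{equation}
This scaling preserves \eqref{ohs} and the bounds \eqref{M}, \eqref{ole} and \eqref{Y}. Assume that
\begin{equation}\label{tight}
\lim_{x\to\infty}\ \limsup_{k\to\infty}\ Y_k(x,0)=0 .
\end{equation}
{\em Then a subsequence of $\Phi_k$ converges, locally uniformly on $(0,\infty)\times[0,\infty)$, to the function $\Phi$ of a solution to \eqref{ohs}. Moreover $F_k$, $G_k$, $W_k$ and $B_k$ converge locally uniformly on $(0,\infty)^2$.}

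Indeed, \eqref{tight} bounds $\Phi_k$ and $Y_k$ locally for large $k$. Concavity and \eqref{Y} give equicontinuity, and $Y_k\to Y$ by \eqref{tight}. For $t>0$ the limit satisfies $\Phi\le x^{1-\la}/(\gamma t)$, and $\p_x\Phi$ is locally Lipschitz in $x$ by \eqref{ole} or its discrete analogue. So $\Phi$ comes from the function $f=-\p_x^2\Phi$, and $M\le1/(\gamma t)$ by Fatou's lemma. Concavity gives $F_k\to F$, and \eqref{ABW} gives the other limits. We can then pass to the limit in \eqref{Phi} or \eqref{Phid}, the rescaled error being at most $C\Phi_k/(L_kxt)$.

Now let $\Phi^0$ be non-negative, non-decreasing and concave, with $\int_1^\infty x^{\la-2}\Phi^0<\infty$. For kernels with $K(i,j)\le C(i+j)$, equation \eqref{sd} has a global mass-conserving solution for every datum with finite mass \cite{ARG}. Take $L_k=k$ and $t_k=k^{1-\la}$, and choose the finitely supported discrete datum with $\Phi^{(k)}(i,0)=\Phi^0(\min\{i/k,k\})$ for $i\ge1$. Then $\Phi_k(\cdot,0)\le\Phi^0$ and $\Phi_k(\cdot,0)\to\Phi^0$. We obtain a solution to \eqref{ohs} with $\Phi(\cdot,0)=\Phi^0$. This covers all data satisfying \eqref{kernel}, as well as \eqref{source}.

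\section{Proof of Theorem~\ref{th:source}}\label{sec:source}

Existence has just been proved. Let $f$ be any solution satisfying \eqref{source}. Steps 1 to 6 show that it is self-similar, and Step 7 shows that its profile is unique.

\step{1}{The two phases of a characteristic}
We have $\Phi\le x^{1-\al}$, and $\Phi$, $F$, $G$, $W$, $B$ are continuous up to $t=0$ for $x>0$. Also $M(0+)=\infty$, so \eqref{M} gives
\begin{equation}\label{M2}
\frac1{(1-\gamma)t}\le M(t)\le\frac1{\gamma t}.
\end{equation}
If $G$ vanished at $(x,t)$, it would vanish on the whole characteristic by \eqref{DF}, and so would $v$. This contradicts $G(x,0)=\al x^{1-\al}$. Hence $G$, $A$ and $B$ are positive.

The set $\Omega=\{F>0\}=\{0<x<X(t)\}$ is a union of characteristics. If $\al<1$, then $G(x,t)\le G(Z(s),s)\le Z(s)^{1-\al}$ for $s<t$. So $Z(0+)>0$, and \eqref{DF} gives $X=\infty$. If $\al=1$, then $F(\cdot,0)=0$ and $F$ decreases along characteristics, so $Z(0+)=0$ in $\Omega$. As $v\le2x^\la G$, this implies
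\begin{equation}\label{edge}
x^{1-\la}\le2\int_0^tG(Z(s),s)\,ds\le2t\qquad\mbox{in }\Omega\quad(\al=1).
\end{equation}

By \eqref{DA}, $D\log(W/A)\ge\gamma M\ge\gamma/t$ in $\Omega$. On each characteristic in $\Omega$ there is thus a unique time $t_*$ at which $W=\gamma M/4$. We call $t\le t_*$ the {\em early} phase and $t\ge t_*$ the {\em late} phase. In the first $tW\le C(t/t_*)^\gamma$, and in the second $tA\le C(t_*/t)^\gamma$. Moreover
$$
D\log h=\la(b+g)-W\le3A-M,
$$
so $h\le Ct_*^{-1}(t_*/t)^{1/(1-\gamma)}$ in the late phase, by \eqref{M2}. Along every characteristic in $\Omega$ we therefore have
\begin{equation}\label{int}
\int_0^{t_*}W\,dt+\int_{t_*}^\infty A\,dt+\int_0^\infty h\,dt\le C .
\end{equation}

\step{2}{Lower bound on the density}
We claim that, at the regular points of $\Omega$,
\begin{equation}\label{low}
x^2f\ge cG .
\end{equation}
For $\tau<t$, \eqref{DF} and \eqref{int} give
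$$
e^{\la\int_\tau^tg}\le\Big(\frac x{Z(\tau)}\Big)^\la,\qquad e^{\int_\tau^tw}\le C\,\frac{G(Z(\tau),\tau)}{G(x,t)} .
$$
Since $Z^\la G\le Z'$, we deduce $\Psi\le Cx^2/G$. It remains to estimate the first term in \eqref{rep}.

If $\al=1$, this term is at most $x^\la Z(s)^{-\la}\p_xZ(s)$, and
$$
\int_0^{X(t)}Z(s)^{-\la}\p_xZ(s)\,dx\le\frac{X(s)^{1-\la}}{1-\la}\longrightarrow0\qquad\mbox{as }s\to0 .
$$
So it tends to zero almost everywhere along a sequence, and
\begin{equation}\label{exact}
f(x,t)\,\Psi(0;x,t)=1\qquad\mbox{for a.e. }x\in(0,X(t))\quad(\al=1).
\end{equation}

If $\al<1$, system \eqref{char} is $C^1$ in $(Z,p)$ up to $t=0$. Its flow maps the graph of $F(\cdot,t)$ into the smooth graph of $F(\cdot,0)$. Hence \eqref{Df} and \eqref{rep} hold down to time $0$, with $f(z,0)=\al(1-\al)z^{-1-\al}$. With $z=Z(0)$ we get
$$
\ell(0)=\frac{n(0)}{f(z,0)}\le C\,\frac{f(x,t)}{G(x,t)}\,\frac{G(z,0)}{f(z,0)}\le Cz^2\,\frac{f(x,t)}{G(x,t)},
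$$
so the first term in \eqref{rep} is also at most $Cx^2f/G$.

In both cases \eqref{low} holds for a.e.\ $x$. Thus $x^{-c}G$ is non-decreasing on $(0,X(t))$, which gives \eqref{low} at all regular points. Since $B=x^\la G-\la\int_0^xy^{\la-1}G$, it also gives
\begin{equation}\label{bg}
b\ge cg\qquad\mbox{in }\Omega .
\end{equation}

\step{3}{The ratio $R$ is bounded}
Define
$$
T=M\Phi+\p_t\Phi=A\Phi-BF .
$$
Then $0<AG\le T\le A\Phi$ and $\p_xT=AF+vf$. For a function $u$ let $q_u=-\p_x(u/T)$, and write $q=q_\Phi$. We compute
$$
T^2q=fv\Phi+BF^2,\qquad T^2q_G=AGF+f(vG-xT),\qquad T^2q_F=AF^2+f(A\Phi+hG).
$$
Thus $\Phi/T$ is non-increasing on $(0,\infty)$, and $q>0$ in $\Omega$. At the regular points of $\Omega$ we set
$$
R=\frac{q_G}q,\qquad r=\frac{q_F}q .
$$
From $BF\le A\Phi$ we get $0\le r\le A/B$. We now prove that
\begin{equation}\label{bounds}
\Phi\le CG\ \mbox{ in the early phase},\qquad A\le Cg\ \mbox{ in the late phase},\qquad |R|\le C .
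\end{equation}

By \eqref{DF} and \eqref{DA}, $D\log(A/g)\le h+2A$. In view of \eqref{int}, the second bound needs to be checked only at $t=t_*$. Next, \eqref{low} and $v\ge xg$ give
$$
|R|\le\frac{AGF}{fv\Phi}+\frac G\Phi+\frac{xA}v\le1+C\,\frac Ag .
$$
So it suffices to examine the early phase.

Let $\al=1$. By \eqref{DF} and \eqref{int}, $G$ varies by a bounded factor during the early phase. Then \eqref{edge} gives $g\ge c/t\ge cM$. Hence $A\le Cg$ and $\Phi/G=1+h/g\le C$, and \eqref{bounds} follows.

Let $\al<1$. The scaling $\Phi\mapsto\mu^{\al-1}\Phi(\mu x,\mu^{\al-\la}t)$ preserves \eqref{source} and the statement \eqref{bounds}, so we may assume $Z(0)=1$. From $\Phi\le x^{1-\al}$ we get $b,g,h,W\le C$ on the characteristic. By \eqref{DF} and \eqref{int}, $F$ and $G$ stay in $[c,1]$ during the early phase. At $t=t_*$ we have $c\le h\le M=4W/\gamma\le C$, so $t_*\le C$ by \eqref{M2}. Hence $Z\le C$ on $[0,t_*]$. This gives $\Phi\le CG$ on $[0,t_*]$, and $A\le C\le Cg$ at $t_*$. By \eqref{Df}, we also have $c\le f\le C$ and $|Df|\le C$ on $[0,t_*]$. Now write
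$$
T^2q_G=A\,(GF-xf\Phi)+f\,(vG+xBF).
$$
The quantity $GF-xf\Phi$ vanishes at $t=0$ and has a bounded derivative, while $A\le C/t$. Therefore $T^2|q_G|\le C$. Since $T^2q\ge fv\Phi\ge c$, the proof of \eqref{bounds} is complete.

\step{4}{The equation for $R$}
Introduce the linear operator
$$
\cL u=(\la g-w)\,u+\Phi\,\cA u+F\,\cB u .
$$
Then
\begin{equation}\label{three}
D\Phi=\cL\Phi-T,\qquad DG=\cL G-\la T,\qquad DT=\cL T-MT .
\end{equation}
The first identity follows from \eqref{ABW} and \eqref{DF}. The second follows from \eqref{DF} together with $\cA G=\la(A-g)$ and $\cB G=(1+\la)(x^\la G-B)$. For the third, we differentiate \eqref{ABW} along characteristics, using $DF=-WF$ and $\p_t\Phi=T-M\Phi$:
$$
DA=-(M+h)A+\la x^{\la-1}T+\cA T,\qquad DB=-MB-xhA+(1+\la)x^\la T-\cB T .
$$
Inserting these and \eqref{DF} in $T=A\Phi-BF$ gives the result.

Put $I=\cA T\ge0$ and $J=\cB T\ge0$. For $u=\Phi$ and $u=G$, Fubini's theorem gives, in $\Omega$,
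\begin{equation}\label{fub}
\cA u-\frac uT\,\cA T=\int_0^xIq_u\,dy,\qquad \cB u-\frac uT\,\cB T=\int_0^xJq_u\,dy .
\end{equation}
It applies because $q\ge0$ and $|q_G|\le Cq$. With $a_\Phi=1$ and $a_G=\la$, we deduce from \eqref{three} that
$$
D\Big(\frac uT\Big)=\frac\Phi T\int_0^xIq_u\,dy+\frac FT\int_0^xJq_u\,dy+M\,\frac uT-a_u .
$$
The right-hand side is locally Lipschitz in $x$, locally uniformly in $t$, and is differentiable at regular points. We may therefore integrate along characteristics and differentiate with respect to the starting point. The constant $a_u$ disappears, and along every regular characteristic
$$
Dq_u=\Big(M-\p_xv-\frac{\Phi I+FJ}T\Big)q_u+q\int_0^xIq_u\,dy+q_F\int_0^xJq_u\,dy .
$$
So $q$ and $q_G$ solve the same linear equation. Their ratio satisfies
\begin{equation}\label{R}
DR(x)=\int_0^x\Gamma(x,y)\,\big(R(y)-R(x)\big)\,dy,\qquad \Gamma(x,y)=\big(I(y)+r(x)J(y)\big)\,q(y)\ge0 ,
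\end{equation}
where the time variable is omitted.

\step{5}{The ratio $R$ is constant}
The part $Iq$ of $\Gamma$ does not depend on $x$. Let $\Lambda(z)=\int_0^zIq\,dy$. By \eqref{fub},
$$
\Lambda(z)=\la(1-\la)\int_0^zy^{\la-2}\Big(\Phi(y)-\frac{\Phi(z)}{T(z)}\,T(y)\Big)dy\le M .
$$
The integrand is non-positive for $y>z$. Extending the integral to $(0,\infty)$ thus gives $\Lambda\ge M-(M^2+M')\Phi/T$. In the early phase $T/\Phi\ge M-2W\ge(1-\gamma/2)M$. By \eqref{M} and \eqref{M2},
\begin{equation}\label{Lam}
\Lambda\ge\frac{\gamma M}2\ge\frac\gamma{2t}\qquad\mbox{in the early phase.}
\end{equation}

There is also a constant $C_0\ge1$ such that
\begin{equation}\label{C0}
\int_0^z\Gamma(x,y)\,dy\le C_0\,\Lambda(z)\qquad\mbox{for }0<z\le x<X(t).
\end{equation}
Indeed $A/B$ is non-increasing in $x$, so $r(x)\le A(z)/B(z)$. If $(z,t)$ is in the late phase, this is at most $C/z$ by \eqref{bg} and \eqref{bounds}, and we use $J(y)\le CyI(y)$. If it is in the early phase, the same estimates and \eqref{fub} give
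$$
\int_0^zJq\,dy\le\cB\Phi(z)\le2z^\la\Phi(z)\le CB(z).
$$
Then $r(x)\int_0^zJq\le CM$, and we use \eqref{Lam}. In particular, $\int_0^x\Gamma(x,y)\,dy\le C_0M$.

Fix $s>0$, and let $R_-$ and $R_+$ be the infimum and the supremum of $R(\cdot,s)$ over regular points. By \eqref{R}, the function $U=R-R_+$ satisfies $DU_+\le C_0M\sup U_+$. Gronwall's lemma gives $R\le R_+$ for $t\ge s$, and likewise $R\ge R_-$.

Next fix a characteristic $Z$ in $\Omega$, and write $\Lambda=\Lambda(Z(t),t)$ and $m(t)=\int_0^ZIqR\,dy$. For $x>Z(t)$ and $t\ge s$,
$$
\int_0^Z\Gamma\,\big(R(y)-R(x)\big)dy=m-C_0\Lambda R(x)+\Big\{r(x)\int_0^ZJqR\,dy+\Big(C_0\Lambda-\int_0^Z\Gamma\,dy\Big)R(x)\Big\}.
$$
By \eqref{C0}, the braces combine values of $R$ with non-negative weights of total $(C_0-1)\Lambda$. Define $\rho_\pm$ by
$$
\rho_\pm'=m-C_0\Lambda\rho_\pm+(C_0-1)\Lambda R_\pm,\qquad \rho_\pm(s)=R_\pm .
$$
For $x>Z(t)$, both $U=R-\rho_+$ and $U=\rho_--R$ satisfy
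$$
DU\le\int_Z^x\Gamma\,\big(U(y)-U(x)\big)dy-C_0\Lambda U .
$$
Gronwall's lemma again gives $\rho_-\le R\le\rho_+$ in this region. If $O$ denotes the supremum over $t>0$ of the oscillation of $R(\cdot,t)$, which is finite by \eqref{bounds}, we obtain
$$
\mathop{\rm osc}_{(Z(t),X(t))}R(\cdot,t)\le\rho_+-\rho_-\le O\Big(1-\frac1{C_0}+\frac1{C_0}\,e^{-C_0\int_s^t\Lambda}\Big).
$$
By \eqref{Lam}, the exponential tends to zero as $s\to0$. Since $Z$ and $t$ are arbitrary, $O\le(1-1/C_0)\,O$. Hence $O=0$, and $R$ is constant by \eqref{R}.

\step{6}{Self-similarity}
Integrating $q_G=Rq$ in $x$ gives
\begin{equation}\label{lin}
G-R\,\Phi=a(t)\,T\qquad\mbox{in }\Omega,
\end{equation}
that is, $xF=(1-R-aM)\Phi+aQ$. As $x\to X(t)$ we have $Q/\Phi\le2W\to0$, so $xF/\Phi\to1-R-aM$. This limit equals $1-\al$. For $\al=1$ this is because $X$ is finite and $F(X)=0$; for $\al<1$ it is because $\Phi\sim x^{1-\al}$. Therefore
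\begin{equation}\label{ss}
xF-(1-\al)\Phi=a(t)\,Q ,
\end{equation}
and this also holds outside $\Omega$, where both sides vanish.

The function $a$ is continuous, since $Q>0$ in $\Omega$. It does not vanish, since $\Phi=x^{1-\al}$ would give $M=\infty$. Define $\sigma$ by $\sigma'/\sigma=1/a$ and $\sigma(1)=1$. Then \eqref{Phi} and \eqref{ss} give
$$
\Phi(x,t)=\sigma^{1-\al}\,\Phi(x/\sigma,1).
$$
Inserting this in \eqref{ss} yields $a(t)=a(1)\sigma^{\al-\la}$, so $\sigma^{\al-\la}$ is affine in $t$. Finally $M(t)=\sigma^{\la-\al}M(1)$ blows up as $t\to0$. Hence $\sigma^{\al-\la}=t$ and $a(t)=(\al-\la)t$.

\step{7}{Uniqueness of the profile}
We work at the time $t=1/(\al-\la)$, where $a=1$, and set $\omega=W+1-\al$ and $N=x^{1+\la}f$. Equation \eqref{ss} reads $\omega\Phi=(x-B)F$. This identity and its derivative give, on $(0,X)$,
\begin{equation}\label{prof}
h\,(1-b-\omega)=\omega g,\qquad N\,(1-b-g)=h\,(1-\omega).
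\end{equation}
Thus $1-b-\omega>0$. As $N$ is bounded, $1-b-g>0$ as well, and $N$ is continuous and positive on $(0,X)$.

We have $x\p_x\omega=-N$, $x\p_xb=N-b$ and $x\p_xg=N-(1-\la)g$. We can therefore take $\omega\in(1-\al,\omega^*)$ as the variable, where $\omega^*=M+1-\al$. This gives
\begin{equation}\label{ode}
\frac{db}{d\omega}=-1+\frac bg\,P,\qquad\frac{dg}{d\omega}=-1+(1-\la)P,\qquad P=\frac{(1-b-g)_+(1-b-\omega)_+}{\omega(1-\omega)} .
\end{equation}
The behaviour at the two ends is as follows. As $\omega\to\omega^*$, we have $b\le g\le A\to0$. As $\omega\to1-\al$, we have $g\to0$ if $\al<1$. If $\al=1$, then $b$ and $g$ have limits with sum $1$, by \eqref{prof} and the bound $N\ge cg$ from \eqref{low}.

For $b,g>0$, the function $P$ is locally Lipschitz and non-increasing in $b$ and in $g$, and $|\p_gP|\le1/\omega$. So \eqref{ode} is a planar competitive system. By Kamke's comparison theorem \cite[Chapter~3]{Sm}, the order ``$b_1\le b_2$ and $g_1\ge g_2$'' between two solutions is preserved as $\omega$ increases.

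Consider two solutions satisfying \eqref{source}, and let $\bar\omega=\min\{\omega_1^*,\omega_2^*\}$. Suppose that $g_1>g_2$ somewhere in $(1-\al,\bar\omega)$. We claim that at some point both $g_1>g_2$ and $b_1\le b_2$. Otherwise $b_1>b_2$, and hence $(g_1-g_2)'\le0$, wherever $g_1>g_2$. Going backwards, $g_1-g_2$ would have a positive limit at $1-\al$, with $b_1\ge b_2$ there. This contradicts the behaviour at that end.

From that point on, $b_1\le b_2$ and $(g_1-g_2)'\ge-(g_1-g_2)/\omega$. So $g_1-g_2$ stays bounded away from zero up to $\bar\omega$, which forces $\bar\omega=\omega_2^*<\omega_1^*$. But then $0<b_1(\bar\omega)\le b_2(\bar\omega-)=0$, a contradiction.

By symmetry $g_1=g_2$, and so $\omega_1^*=\omega_2^*$. By \eqref{ode}, $P$ and $N=g/P$ are then the same functions of $\omega$ for both solutions. Hence $W_1(x)=W_2(x/\mu)$ for some $\mu>0$, that is, $\Phi_1(x)=\mu^{1-\la}\Phi_2(x/\mu)$. Both $\Phi_1$ and $\Phi_2$ are equivalent to $x^{1-\al}$ at infinity, so $\mu=1$.

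For $\al<1$, the tail of $\varphi_\al$ follows from $\Phi\sim x^{1-\al}$ and $xF/\Phi\to1-\al$. For $\al=1$, the support is bounded by \eqref{edge}, and any self-similar solution $\sigma^{-2}\varphi(x/\sigma)$ with unit mass satisfies \eqref{source}. \qed

\section{Proof of Theorem~\ref{th:conv}}\label{sec:conv}

We use the index $\al$ for the solution of Theorem~\ref{th:source}. Given $t_k\to\infty$, we define $\Phi_k$ by \eqref{resc} with $\Phi^{(k)}=\Phi$ and $L_k=L(t_k)$. Then \eqref{conv} means that $W_k(x,1)\to W_\al(x,1)$ for every such sequence.

\step{1}{Regular variation is sufficient}
Assume that $\Phi^0$ is regularly varying with index $1-\al$. The function $L^{1-\la}/\Phi^0(L)$ is continuous and tends to infinity, so there is $L(t)\to\infty$ with $tL^{\la-1}\Phi^0(L)\to1$. For any such $L$ we have $\Phi_k(x,0)\to x^{1-\al}$. Karamata's theorem \cite[Section~1.5]{BGT} states that
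$$
\int_x^\infty y^{\la-2}\Phi^0(y)\,dy\sim\frac{x^{\la-1}\Phi^0(x)}{\al-\la}\qquad\mbox{as }x\to\infty .
$$
Hence $Y_k(x,0)\to x^{\la-\al}/(\al-\la)$, and \eqref{tight} holds. Every limit point of $\Phi_k$ is a solution satisfying \eqref{source}, so it equals $\Phi_\al$. This proves \eqref{conv}.

\step{2}{Regular variation is necessary}
Assume \eqref{conv}. By Fubini's theorem,
$$
Y(x,t)=\int_0^\infty\theta_x'(y)\,W(y,t)\,dy,\qquad \theta_x(y)=\int_{x/y}^\infty u^{\la-2}\min\{u,1\}\,du ,
$$
and $\theta_x$ is increasing and bounded. Since $W_k(\cdot,1)\le1/\gamma$, we get $Y_k(x,1)\to Y_\al(x,1)$. By \eqref{Y}, $1/Y_k(x,0)\ge1/Y_k(x,1)-6$, so \eqref{tight} holds. Let $\bar\Phi$ be a limit point of $\Phi_k$. Then $\bar\Phi(\cdot,1)=\Phi_\al(\cdot,1)$, and \eqref{Y} gives $\bar\Phi(x,s)\sim x^{1-\al}$ as $x\to\infty$ for every $s$.

Fix $s>0$, and let $\sigma\in[0,\infty]$ be a limit point of $L(st_k)/L(t_k)$ along the same subsequence. We apply \eqref{conv} at the times $st_k$ and use that $W$ is monotone in $x$. If $\sigma=0$, then $\bar W(\cdot,s)=0$. If $\sigma=\infty$, then $\bar W(\cdot,s)$ is bounded below by a positive constant. Both are impossible. Therefore $s\bar W(x,s)=W_\al(x/\sigma,1)$, that is,
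$$
\bar\Phi(x,s)=s^{-1}\sigma^{1-\la}\,\Phi_\al(x/\sigma,1).
$$
Letting $x\to\infty$ gives $\sigma^{\al-\la}=s$. Thus $\bar\Phi=\Phi_\al$, and by continuity this also holds at time $0$.

Since the sequence $t_k$ was arbitrary, we have shown that
$$
tL(t)^{\la-1}\Phi^0(L(t)x)\to x^{1-\al}\ \mbox{ locally uniformly},\qquad \frac{L(2t)}{L(t)}\to2^{1/(\al-\la)} .
$$
By the second limit, every large $z$ can be written $L(2^n)x$, with $n$ large and $x$ in a fixed compact subset of $(0,\infty)$. The first limit then gives $\Phi^0(\mu z)/\Phi^0(z)\to\mu^{1-\al}$ for all $\mu>0$.

\step{3}{Strong convergence}
Let $f$ solve \eqref{ohs} with finite mass $\varrho$, and take $L(t)=(\varrho t)^{1/(1-\la)}$. The rescaled solutions $f_k$ have unit mass. By Step 1, $v_k$, $g_k$ and $w_k$ converge locally uniformly to the corresponding functions for $\Phi_1$. The limit characteristics are unique, so the characteristics converge too, and $\Psi_k(s;x,1)\to\Psi(s;x,1)$ for $0<s<1$.

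Formula \eqref{rep} gives $f_k(x,1)\le1/\Psi_k(s;x,1)$. We let $k\to\infty$, then $s\to0$, and use \eqref{exact}:
$$
\limsup_{k\to\infty}f_k(x,1)\le\varphi_1(x)\qquad\mbox{for a.e. }x\in(0,X(1)).
$$
By \eqref{ole}, $xf_k(x,1)\le Cx^{-\la}$, which is integrable on this interval. The mass of $f_k(\cdot,1)$ beyond $X(1)$ is $1-G_k(X(1),1)$, which tends to zero. Hence $\int_0^\infty x\,(f_k(x,1)-\varphi_1(x))_+\,dx\to0$. Both functions have unit mass, and \eqref{strong} follows. \qed

\section{Concluding remarks}\label{sec:rem}

\begin{itemize}
\item[(a)] The uniqueness of the profile with finite mass needs no assumption near $x=0$. If $\sigma^{-2}\varphi(x/\sigma)$, with $\sigma=t^{1/(1-\la)}$ and $\varphi\in L^1(x\,dx)$ non-negative, satisfies \eqref{Phi}, then $(1-\la)Q=xF$ at $t=1$. So $W\le1/(1-\la)$, and $M$ is automatically finite. In particular, the profile constructed in \cite{BL} is $\varphi_1$ up to scaling.

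\item[(b)] The constant $R$ describes the profile at small sizes. Step 6 of Section~\ref{sec:source} gives
$$
R=\al-(\al-\la)\int_0^\infty x^\la\varphi_\al\,dx,
$$
so $R<\la$ by \eqref{M2}. By \eqref{lin}, $G/\Phi\to R$ as $x\to0$. If $R$ were zero, \eqref{lin} and \eqref{bounds} would give $\Phi\ge cx^{1-\la}$ near zero, and $M$ would be infinite. Hence $0<R<\la$. By \eqref{prof}, $xf/F\to R$, so $\varphi_\al$ is regularly varying at zero with index $-1-R$. Each profile thus contains infinitely many particles, in contrast with the case of the constant kernel.

\item[(c)] The proof of Theorem~\ref{th:conv} uses compactness and gives no rate of convergence. The form \eqref{kernel} of the kernel is also essential: it is the reason why $T(x,t)$ depends only on the restriction of $\Phi(\cdot,t)$ to $(0,x]$, and why the rates in \eqref{R} are non-negative. We do not know whether the results extend to kernels such as $(x^{1/3}+y^{1/3})^2$.
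\end{itemize}

\end{document}
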